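# Three measurements identify skill formation models

Claude

*Autonomous unpublished manuscript*

**Abstract**

Identification results for skill formation models with $T$ periods use at least two measures of every latent variable, or $4T+2$ in total. I show that three measurements are enough for any $T$: two of initial skills and one final outcome. If income is independent of the shocks given initial skills, these data deliver, under mild further conditions, the identified sets that Freyberger (2025) obtains from the complete measurement system for the trans-log and CES production functions. Investment and intermediate skills need never be measured. In the CES case I also derive the sharp identified set when the shocks are arbitrarily dependent and merely integrable. Only the magnitudes of the substitution parameters can be lost, and I give a necessary and sufficient condition for this to happen. It does not happen if the true shocks have all exponential moments. I also treat partly measured designs and time-invariant income.

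## 1 Introduction

Skill formation models describe how current skills and parental investment combine to produce future skills. Since neither input is observed, the usual identification argument first recovers their joint distribution from repeated measures and then reads off the technology. Freyberger (2025) determines what this strategy yields without scale and location restrictions. His Theorem 1 shows that the trans-log model is identified up to an affine change of each latent variable in logs. His Theorem 3 shows that the CES model also identifies the scale of investment relative to that of skills. Both theorems require two measures of every latent variable, mutually independent measurement errors, and a linear control function.

This paper obtains the same identified sets from income, two measures of initial skills, and one final outcome. The number of measurements thus falls from $4T+2$ to three. Any further measures may have heteroskedastic and arbitrarily dependent errors, and their intercepts and loadings are identified as well. The main result is Theorem 3 below. In its first version, the true shocks have finite exponential moments, and no restriction is placed on their dependence across periods or equations. It therefore allows for persistent unobserved family heterogeneity and needs no control function.

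One would like three measurements to suffice for every distribution of the shocks. That statement is false, and Theorem 2 shows exactly how it fails. Everything is identified except possibly the magnitudes of the substitution parameters. These are lost precisely when logarithms of positive stable variables can be moved between the inputs and the output. The proof rests on an exact factorization of the Fourier transform of the $T$-period CES recursion into Beta integrals.

The reduction in data has a price. I require income to be independent of the shocks given initial skills, and to have a joint density with initial skills. Neither condition follows from Freyberger's assumptions. Example 3 shows that his conditional mean restrictions are not enough once investment is unmeasured. Corollary 2 imposes my conditions only where measures are missing, and it contains his CES theorem as the case in which none are. The results use the functional form to extrapolate in income, and I make no claim about the precision of estimators based on them.

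**Literature:** Repeated measures of skills and investment underlie Cunha and Heckman (2008), Cunha, Heckman, and Schennach (2010), and Agostinelli and Wiswall (2025). Cunha, Heckman, and Schennach also allow for certain dependent errors and for persistent heterogeneity. Subsequent work on estimation (Antweiler and Freyberger 2025) and on models with several skills (Puknys 2026) retains the full measurement system. Del Bono, Kinsler, and Pavan (2022) identify effects of income on an adult outcome, and Freyberger (2025) observes that these effects require skill measures in the initial period only. I show that the same data determine the technology itself. I am not aware of an earlier result that identifies period-specific nonlinear technologies when neither input is measured.

Several tools are borrowed. Letting a regressor diverge to isolate one branch of a maximum is familiar from the Roy model (Heckman and Honoré 1990). A single period with unmeasured investment is a regression with Berkson error, which Wang (2004) studies with parametric errors and Schennach (2013) with an additional indicator. Identity (12) below is a classical property of stable laws, related to the nested logit construction of Cardell (1997). Growiec (2008) gives other links between production functions and productivity distributions. In Theorem 4, the idea of ordering layers by whether their kinks are straight or bent comes from the analysis of neural networks by Rolnick and Kording (2020).

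**Structure:** Section 2 presents the model and the results for three measurements. Section 3 considers other data structures, and Section 4 concludes. Appendix A contains the proofs.

## 2 Skill formation models

### 2.1 Model

Let $\theta_t$, $I_t$, and $Y_t$ denote skills, investment, and income. For $t=0,\dots,T-1$ and $m=1,2$,

$$\theta_{t+1}=f(\theta_t,I_t,\delta_t)\exp(\eta_{\theta,t}),\tag{1}$$

$$\ln I_t=\beta_{0t}+\beta_{1t}\ln\theta_t+\beta_{2t}\ln Y_t+\eta_{I,t},\tag{2}$$

$$Q=\rho_0+\rho_1\ln\theta_T+\eta_Q,\tag{3}$$

$$Z_{\theta,0,m}=\mu_{\theta,0,m}+\lambda_{\theta,0,m}\ln\theta_0+\varepsilon_{\theta,0,m}.\tag{4}$$

We observe $Y=(Y_0,\dots,Y_{T-1})$ and the three measurements $Z_{\theta,0,1}$, $Z_{\theta,0,2}$, and $Q$. The data may, but need not, contain *further measures* $Z_{\theta,t,m}$ or $Z_{I,t,m}$, which are linear in $\ln\theta_t$ or $\ln I_t$ as in (4). Collect the shocks in $U=(\{\eta_{\theta,t},\eta_{I,t}\}_{t=0}^{T-1},\eta_Q)$.

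A structure consists of a parameter vector and a joint distribution of $\theta_0$, $Y$, $U$, and the measurement errors. The identified set contains the parameter vectors of all structures that satisfy the maintained assumptions and generate the distribution of the data.

**Assumption 1.**

(a) $\rho_1$, all $\beta_{2t}$, and all loadings are nonzero. The variables $\ln\theta_0$, $U$, and the measurement errors are integrable.

(b) Given $Y$, the error $\varepsilon_{\theta,0,1}$, the error $\varepsilon_{\theta,0,2}$, and the vector of all other unobservables are mutually independent. Both errors have conditional mean zero, and neither conditional characteristic function shares a real zero with its derivative.

(c) $(\theta_0,Y)$ has a density on $\mathbb R^{1+T}$.

(d) $U$ is independent of $Y$ given $\theta_0$, and $E[U\mid\theta_0]=0$. The errors of any further measures have mean zero given $(\theta_0,Y)$.

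Part (b) is the usual condition on repeated measures, imposed here on a single pair. In part (c) the support can be arbitrarily small, and initial skills can depend on income in any way. Part (d) replaces the restrictions

$$E[\eta_{I,t}\mid\theta_t,Y_t]=0,\qquad E[\eta_{\theta,t}\mid\theta_t,\eta_{I,t},Y_t]=\kappa_t\eta_{I,t}\tag{5}$$

of Freyberger (2025). It is stronger with respect to income, but it leaves the joint distribution of the shocks otherwise free.

Write $X=\mu_{\theta,0,1}+\lambda_{\theta,0,1}\ln\theta_0$.

**Lemma 1.** *Suppose Assumptions 1(a) and 1(b) hold, and that in the true structure $\theta_0$ and $Q$ are not independent given $Y$. Then the joint distribution of $X$, $Y$, $Q$, $Z_{\theta,0,2}$, and any further measures is identified.*

The dependence condition holds automatically in all theorems below.

### 2.2 Trans-log production function

Suppose first that

$$\ln\theta_{t+1}=\gamma_{0t}+\gamma_{1t}\ln\theta_t+\gamma_{2t}\ln I_t+\gamma_{3t}\ln\theta_t\ln I_t+\eta_{\theta,t}.\tag{6}$$

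**Theorem 1.** *Suppose Assumption 1 holds and $U$ has moments of all orders. Suppose $(\eta_{\theta,t},\eta_{I,t})$ has mean zero given $\theta_0$ and the earlier shocks, and $\eta_Q$ has mean zero given $\theta_0$ and all other shocks. If the true $\gamma_{3t}$ are all nonzero, then the identified set consists of the parameter vectors obtained from the true one by replacing each $\ln\theta_t$ and each $\ln I_t$ by a nonconstant affine function of itself.*

This is the set in Theorem 1 of Freyberger (2025). The Cobb–Douglas case has to be excluded, because $\gamma_{1t}$ and $\beta_{1t}$ then enter the three measurements only through $\gamma_{1t}+\gamma_{2t}\beta_{1t}$.

### 2.3 CES production function

In the rest of the paper,

$$\theta_{t+1}=\left(\gamma_{1t}\theta_t^{\sigma_t}+\gamma_{2t}I_t^{\sigma_t}\right)^{\psi_t/\sigma_t}\exp(\eta_{\theta,t}),\qquad \gamma_{1t},\gamma_{2t}>0,\quad\sigma_t,\psi_t\ne0.\tag{7}$$

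#### 2.3.1 Identification

Since most latent variables have no measure, I express all of them in the units of $Q$. Set $l_T=\rho_1$ and $o_T=\rho_0$, and define recursively

$$l_t=l_{t+1}\psi_t,\qquad c_t=l_t/\sigma_t,\qquad o_t=o_{t+1}+c_t\ln\gamma_{1t},\qquad o_t'=o_{t+1}+c_t\ln\gamma_{2t}.$$

Let $x_t=o_t+l_t\ln\theta_t$ and $w_t=o'_t+l_t\ln I_t$, and put $L_c(z)=c\ln(1+e^{z/c})$. The model becomes

$$x_{t+1}=x_t+L_{c_t}(w_t-x_t)+u_t,\qquad w_t=a_t+b_tx_t+h_t\ln Y_t+v_t,\qquad Q=x_T+\eta_Q,\tag{8}$$

where $a_t=o_t'+l_t\beta_{0t}-\beta_{1t}o_t$, $b_t=\beta_{1t}$, $h_t=l_t\beta_{2t}$, $u_t=l_{t+1}\eta_{\theta,t}$, and $v_t=l_t\eta_{I,t}$. Each measure has an intercept $\mu^*$ and a loading $\lambda^*$ with respect to $x_t$ or $w_t$. I call these, together with $\{a_t,b_t,c_t,h_t\}_{t=0}^{T-1}$, the *canonical parameters*.

Let $\mathcal T^*$ be the set of parameter vectors whose canonical parameters equal the true ones. It has one element for each choice of the locations $o_t,o'_t$ and the nonzero scales $l_t$. Its elements merely relabel the latent variables, so no amount of data can distinguish them. Theorem 3 of Freyberger (2025) says that the identified set is $\mathcal T^*$ when all $4T+2$ measures are available.

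To state the result, let $d_t=b_t-1$ and

$$V_t=a_t+d_t\Big(x_0+\sum_{s<t}u_s\Big)+v_t,\qquad W=x_0+\sum_{s<T}u_s+\eta_Q .$$

For $\omega\in\mathbb R^T$ and $q,r\in\mathbb R$, define

$$\varphi(\omega,r\mid x_0)=E\big[e^{i\omega'V+irW}\mid x_0\big],\qquad r_t=r+\sum_{s>t}d_s\omega_s,$$

$$G_c(q,r)=\frac{\Gamma(1-icq)\,\Gamma(1-ic(r-q))}{\Gamma(1-icr)}.$$

**Theorem 2.** *Suppose Assumption 1 holds.*

*(a) The signs of the $c_t$ and all canonical parameters other than the $c_t$ are point identified.*

*(b) Suppose there are no further measures. A parameter vector that agrees with the truth on the quantities in (a), and has $\bar c_t$ in place of $c_t$, belongs to the identified set if and only if*

$$\varphi(\omega,r\mid x_0)\prod_{t=0}^{T-1}\frac{G_{c_t}(\omega_t,r_t)}{G_{\bar c_t}(\omega_t,r_t)}\tag{9}$$

*is a characteristic function in $(\omega,r)$ for almost every value of $x_0$.*

If $\theta_t$ and $I_t$ have one measure each, the ratio of their loadings equals the ratio of their canonical loadings. By part (a), Freyberger's finding that this relative scale is identified therefore needs no second measure of investment or of later skills, and no independence between the two errors.

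To interpret (9), take $c$ and $\bar c$ with $\alpha=\bar c/c\in(0,1)$. Let $S$ be positive stable, with $E[e^{-sS}]=e^{-s^\alpha}$. Its moments are $E[S^p]=\Gamma(1-p/\alpha)/\Gamma(1-p)$ for $\operatorname{Re}p<\alpha$, and $E[S^\alpha]=\infty$. Put $N=\bar c\,(\ln S-E[\ln S])$, and write $\phi$ for characteristic functions. Then

$$\frac{G_c(q,r)}{G_{\bar c}(q,r)}=\frac{\phi_N(q)\,\phi_N(r-q)}{\phi_N(r)},\tag{10}$$

$$E[e^{pN/c}]<\infty\iff p<1.\tag{11}$$

Moreover, for independent copies $N_1,N_2,N_3$ of $N$, stability gives

$$\bar c\ln\big(e^{(x+N_1)/\bar c}+e^{(w+N_2)/\bar c}\big)\overset{d}{=}c\ln\big(e^{x/c}+e^{w/c}\big)+N_3.\tag{12}$$

A log-stable shock to the output can thus be traded for log-stable shocks to both inputs and a different substitution parameter. Theorem 2 shows that such trades are the only source of underidentification beyond relabeling. Each of the following conditions rules them out.

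**Assumption 2.**

(a) $E[e^{s|U|}]<\infty$ for all $s>0$.

(b) $\eta_{\theta,t}=\kappa_t\eta_{I,t}+\varsigma_t$ for unknown constants $\kappa_t$. The variables $\eta_{I,t}$ and $\varsigma_t$ for all $t$, the shock $\eta_Q$, and the vector $(\theta_0,Y)$ are mutually independent. Moreover, $\beta_{1t}\neq0$ for $t\geq1$.

(c) Each of $I_0,\theta_1,I_1,\dots,\theta_{T-1},I_{T-1}$ has one measure. The vector formed by their errors and $\eta_Q$ is independent of $(\theta_0,Y,\{\eta_{\theta,t},\eta_{I,t}\}_{t=0}^{T-1})$.

Part (a) covers bounded shocks and finite mixtures of normals. Part (b) is a version of the shock structure in Antweiler and Freyberger (2025) and allows for heavy tails. Part (c) uses one measure per latent variable. It restricts neither the tails, nor the dependence among the production and investment shocks, nor the dependence among the errors it mentions.

**Theorem 3.** *Suppose Assumption 1 and any one part of Assumption 2 hold. Then the identified set is $\mathcal T^*$. In the case of part (a), this remains true if competing structures are only required to satisfy Assumption 1.*

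For example, under the common restrictions $\psi_t=1$ and $\lambda_{\theta,0,1}=1$, we have $\sigma_t=1/(c_t\lambda^*_{\theta,0,1})$ and $\beta_{2t}=h_t\lambda^*_{\theta,0,1}$. Every elasticity of substitution and every slope in (2) is then point identified. Fixing the scale of investment in addition, say by $\beta_{1t}+\beta_{2t}=1$, is a testable restriction even if investment is never measured.

#### 2.3.2 Invariant parameters

For $y\in\mathbb R^T$, let $Q(y)$ be the outcome when $\ln Y$ is set to $y$ and $(\theta_0,U)$ is held fixed. Let
$$s_t=\frac{\gamma_{2t}I_t^{\sigma_t}}{\gamma_{1t}\theta_t^{\sigma_t}+\gamma_{2t}I_t^{\sigma_t}}.$$
The elasticities of $\theta_{t+1}$ with respect to $I_t$ and $\theta_t$ are $\psi_ts_t$ and $\psi_t(1-s_t)$.

**Corollary 1.** *Suppose the assumptions of Theorem 3 hold.*

*(a) The joint distribution of $X$, $Y$, $\{s_t\}_{t=0}^{T-1}$, and $\{Q(y)\}_{y\in\mathbb R^T}$ is identified.*

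*(b) Suppose Assumption 2(b) holds and the characteristic function of $U$ has no zeros. Suppose $\beta_{1t}\ne1$ and $\kappa_t(\beta_{1t}-1)\ne\psi_t$ for $t\ge1$. Suppose that for each $t$, either $\kappa_t$ is known to be zero or $\eta_{I,t}$ is neither normal nor constant. Then the joint distribution of $Y$ and $\{x_t,w_t\}_{t=0}^{T-1}$ is identified.*

Part (a) gives the distribution of the elasticities when $\psi_t=1$. Because it covers all income paths jointly, it also gives, for instance, the share of children who gain more from an early transfer than from a late one. Part (b) recovers the distribution of variables for which there are no data.

#### 2.3.3 Non-identified parameters

The following examples show why the hypotheses are needed.

**Example 1 (Assumption 2).** Let $T=2$ and $b_1=0$, and start from normal shocks that are independent of each other and of $(\theta_0,Y)$. In the first structure, $c_1=c$ and $N_3$ is added to $u_1$. In the second, $c_1=\bar c$, $N_1$ is added to $u_0$, and $N_2$ is added to $v_1$. By (12), the two are observationally equivalent. All shocks are independent and have exponential moments near zero. Hence Assumption 2(a) cannot be weakened to small $s$, and the condition $\beta_{1t}\ne0$ cannot be removed from Assumption 2(b).

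**Example 2 (the second initial measure).** Let $x_0$, $\varepsilon$, and the shocks in (8) be standard normal and independent of each other and of $Y$. Suppose the only initial measure is $Z=x_0+\varepsilon$. Put $\bar x_0=Z/2$ and $e=x_0-\bar x_0$, which is independent of $Z$. Replacing $(x_0,u_0,v_0)$ by $(\bar x_0,u_0+e,v_0+d_0e)$ leaves $x_1$, and hence the data, unchanged. The canonical loading of $Z$ changes from $1$ to $2$. Under $\psi_t=1$ and $\lambda_{\theta,0,1}=1$, this halves every $\sigma_t$. Since $Q$ is clearly needed too, none of the three measurements can be dropped.

**Example 3 (independence of income).** Let $T=1$ and $0<\bar c<c$. Let $(x_0,\ln Y_0)$ be uniform on a square, put $z=a_0+d_0x_0+h_0\ln Y_0$, and let $v$ and $e$ be standard normal and independent of each other and of $(x_0,Y_0)$. Set $g(z)=E[L_c(z+v)\mid z]$.

We have $L_{\bar c}<L_c$, and $E[L_{\bar c}(z+se)\mid z]$ increases continuously to infinity in $s>0$. It therefore equals $g(z)$ at a unique $s(z)>1$, which is continuous in $z$. With $\bar v=s(z)e$, define
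$$x_1=x_0+L_c(z+v)+L_{\bar c}(z+\bar v)-g(z).$$
This is model (8) with parameter $c$ and investment shock $v$. It is also model (8) with parameter $\bar c$ and investment shock $\bar v$. Both readings satisfy (5) with $\kappa_0=0$, as well as Assumption 2(a). Thus, without investment measures, (5) does not identify $c$ even if skills are observed exactly.

## 3 Other data structures

### 3.1 Partly measured designs

Suppose skills are measured in period $0$ and in some other periods, and that $Q$ is observed. Call the time between two consecutive measured skills, counting $\theta_T$ as measured, a *stretch*.

**Corollary 2.** *Suppose Assumption 1(a) holds, and the joint distribution of $Y$ and the error-free parts of all available measurements is identified. Suppose each stretch satisfies one of the following conditions.*

*(i) It consists of one period $t$, investment $I_t$ is measured, (5) holds, and the support of $(\theta_t,I_t,Y_t)$ contains an open ball.*

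*(ii) Viewed as a model of its own with $\eta_Q=0$, it satisfies Assumptions 1(c) and 1(d), and Assumption 2(a) or 2(b).*

*Then the identified set is $\mathcal T^*$.*

The hypothesis on the joint distribution is the conclusion of Lemma 1 of Freyberger (2025). His Theorem 3, with a relevant instrument, is the case in which all stretches are of type (i).

### 3.2 Time-invariant income

Assumption 1(c) fails if income is the same in all periods. Identification can then fail too. If all $b_t=1$, we have $Q=W+\sum_tL_{c_t}(h_t\ln Y_0+V_t)$, and the periods can be permuted. Such cases are exceptional when investment increases with skills.

**Theorem 4.** *Let $Y_0=\dots=Y_{T-1}$. Suppose Assumptions 1(a), 1(b), and 1(d) hold, $(\theta_0,Y_0)$ has a density, and $U$ is independent of $(\theta_0,Y_0)$. Suppose the true structure satisfies Assumption 2(a) and $\beta_{1t}>0$ for all $t$. Then the identified set is $\mathcal T^*$, unless $\{b_t,h_t\}_{t=0}^{T-1}$ lies in a Lebesgue null set that depends only on $T$.*

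The null set is given explicitly in the proof.

## 4 Conclusion

When income is exogenous in the sense of Assumption 1(d), the trans-log and CES models are identified, up to relabeling and outside the exceptions described above, by two initial measures and one outcome. Measures of investment and of later skills then serve to relax that exogeneity, to test the functional form, and to improve precision. I have not settled the case of time-invariant income with some $\beta_{1t}\le0$, nor models with several skills.

## Appendix A Proofs

Bars mark an observationally equivalent structure, and an object is *common* if it is the same in both structures. When income is set to $y$, the latent variables are evaluated along that path. Let $m(\chi,y)=E[Q(y)\mid X=\chi]$. I use four known results.

**(K1)** Let $M,e_1,e_2$ be independent and integrable with $E[e_1]=0$. Suppose $\phi_{e_1}$ shares no real zero with its derivative and the real zeros of $\phi_{e_2}$ are isolated. Then the distribution of $(M+e_1,M+e_2)$ determines those of $M$, $e_1$, and $e_2$ (Evdokimov and White 2012, Lemma 1).

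**(K2)** A real-analytic function on $\mathbb R^n$ that vanishes on a set of positive measure vanishes identically.

**(K3)** Let $\ell_1,\dots,\ell_n$ be pairwise non-proportional linear forms on $\mathbb R^2$, and let $g_1,\dots,g_n$ be continuous. If $\sum_jg_j\circ\ell_j=0$ near the origin, then each $g_j$ is a polynomial of degree at most $n-2$ near zero. If the identity holds everywhere, so does the conclusion. This follows by differencing along the kernels of the other forms (see Kagan, Linnik, and Rao 1973, Section 1.5).

**(K4)** If a characteristic function is the exponential of a polynomial near zero, the distribution is normal or degenerate. This is Marcinkiewicz's theorem combined with analytic continuation (Lukacs 1970, Chapter 7).

**Proof of Lemma 1.** Write the two initial measures as $Z_1=X+\varepsilon_1$ and $Z_2=\mu+\lambda X+\varepsilon_2$, and condition on $Y$. Let
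$$C(s,r)=E[e^{isX+irQ}]-E[e^{isX}]E[e^{irQ}].$$
By Assumption 1(b),
$$E[e^{is_1Z_1+is_2Z_2+irQ}]-E[e^{is_1Z_1+is_2Z_2}]E[e^{irQ}]=e^{i\mu s_2}\phi_{\varepsilon_1}(s_1)\phi_{\varepsilon_2}(s_2)\,C(s_1+\lambda s_2,r).$$
The same formula for the barred structure shows that the left side vanishes when $s_1=-\bar\lambda s_2$. The zeros of $\phi_{\varepsilon_1}$ and $\phi_{\varepsilon_2}$ are isolated, so $C((\lambda-\bar\lambda)s_2,r)=0$ for all $s_2$ and $r$ by continuity. If $\bar\lambda\ne\lambda$, then $X$ and $Q$ would be independent given $Y$.

Hence $\lambda$ is identified, and so is $\mu=E[Z_2-\lambda Z_1]$. Applying (K1) to $Z_1$ and $(Z_2-\mu)/\lambda$ identifies $\phi_{\varepsilon_1}$ given $Y$. Dividing the joint characteristic function of all measurements by $\phi_{\varepsilon_1}$ gives the required characteristic function on a dense set, and hence everywhere. ∎

**Lemma A.1.** *Suppose Assumption 1 holds, and that in the true structure the functions $m(\chi,\cdot)$ are real-analytic and distinct for distinct $\chi$ outside a null set. Then Lemma 1 applies. Moreover, any moment or characteristic function of $Q(y)$ given $X=\chi$ that is real-analytic in $y$ in both structures is common for almost every $\chi$ and all $y\in\mathbb R^T$.*

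*Proof.* By Assumption 1(d), the distribution of $Q$ given $(X,\ln Y)=(\chi,y)$ is that of $Q(y)$ given $X=\chi$. Suppose $X$ and $Q$ were independent given $Y$. Then $m(\chi,y)$ would equal a function of $y$ alone on a bounded set $A$ of positive measure. Its sections satisfy
$$\iint|A_\chi\cap A_{\chi'}|\,d\chi\,d\chi'=\int|A^y|^2dy>0.$$
By (K2), $m(\chi,\cdot)=m(\chi',\cdot)$ for a set of pairs of positive measure, which is a contradiction. The second claim follows from Lemma 1 and (K2), because $Y$ has a density given $X$. ∎

**Proof of Theorem 1.** Affine relabelings preserve the data and the assumptions, so only the reverse inclusion needs proof.

Let $R_T=\rho_0+\rho_1\ln\theta_T$ and $R_t=\partial R_{t+1}/\partial y_t$. If $R_{t+1}$ is affine in $\ln\theta_{t+1}$ with slope $l$, then it is affine in $y_t$, and
$$R_t=l\beta_{2t}(\gamma_{2t}+\gamma_{3t}\ln\theta_t).$$
Thus each $R_t$ is affine in $\ln\theta_t$. All slopes are nonzero if every $\gamma_{3t}\ne0$, and otherwise $R_0$ is constant.

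The conditional moments of $Q(y)$ are polynomials in $y$, and $\partial_{y_0}\cdots\partial_{y_{T-1}}m=R_0$. By Lemma A.1, these moments are common. In the $n$th conditional moment of $R_{t+1}$, or of $Q(y)$ if $t=T-1$, the coefficient of $y_t^n$ is $E[R_t^n\mid X]$. By backward induction, all conditional moments of $R_{T-1},\dots,R_0$ are common. In particular $\bar R_0=R_0$, so every $\bar\gamma_{3t}\ne0$.

With $J_t=(\ln I_t+\gamma_{1t}/\gamma_{3t})/\beta_{2t}$, both structures can now be written as
$$R_{t+1}=\pi_{0t}+R_tJ_t+u_t,\qquad J_t=y_t+\pi_{1t}+\pi_{2t}R_t+v_t,\qquad Q=R_T+\eta_Q,$$
where $u_t$ and $v_t$ are multiples of $\eta_{\theta,t}$ and $\eta_{I,t}$. Let $P_t(s)=\pi_{0t}+\pi_{1t}s+\pi_{2t}s^2$. By the conditional mean restrictions, the coefficient of $y_t^{n-1}$ in the moment above is $nE[R_t^{n-1}P_t(R_t)\mid X]$. Hence
$$E[R_t^{n-1}(P_t-\bar P_t)(R_t)\mid X]=0,\qquad n=1,2,3.$$
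A linear combination of these equations shows that $(P_t-\bar P_t)(R_t)=0$ almost surely for every $y$.

But $R_t$ is not confined to a fixed finite set. Indeed, $R_0$ has a density, and for $t\ge1$ the conditional mean of $R_t$ is a nonconstant polynomial in $y$. So $P_t=\bar P_t$.

Finally, the conditional means of all $R_t$ and $J_t$ given $(X,Y)$ are common and nondegenerate. They determine the intercept and loading of each measure with respect to $R_t$ or $J_t$. The two parameter vectors are therefore affine relabelings of the same system. ∎

For the CES case, define $\zeta_t(z)$ and $F_c(z)$ for $z\in\mathbb R^T$ and $c=(c_0,\dots,c_{T-1})$ by
$$\zeta_t=z_t+d_t\sum_{s<t}L_{c_s}(\zeta_s),\qquad F_c(z)=\sum_tL_{c_t}(\zeta_t).$$
Write $hy=(h_ty_t)_t$. Iterating (8) gives

$$w_t-x_t=\zeta_t(hy+V),\qquad Q(y)=W+F_c(hy+V).\tag{A.1}$$

**Lemma A.2.** *Fix $d_0,\dots,d_{T-1}$, and let $c_t$ and $\bar c_t$ have the same sign $\iota_t$ for each $t$. Let $(V,W)$ and $(\bar V,\bar W)$ be arbitrary random vectors with characteristic functions $\varphi$ and $\bar\varphi$. Then $W+F_c(z+V)$ and $\bar W+F_{\bar c}(z+\bar V)$ have the same distribution for every $z\in\mathbb R^T$ if and only if*

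$$\varphi(\omega,r)\prod_tG_{c_t}(\omega_t,r_t)=\bar\varphi(\omega,r)\prod_tG_{\bar c_t}(\omega_t,r_t)\quad\text{for all }(\omega,r).\tag{A.2}$$

*Proof.* Fix $r$ and let $K(z)=E[e^{irW+irF_c(z+V)}]$. For $\epsilon>0$ define
$$g_\epsilon(z)=e^{irF_c(z)}\prod_t\left(\frac{e^{\zeta_t/c_t}}{(1+e^{\zeta_t/c_t})^2}\right)^{\epsilon|c_t|},\qquad K_\epsilon(z)=E[e^{irW}g_\epsilon(z+V)].$$
Then $|K_\epsilon|\le1$ and $K_\epsilon\to K$ pointwise as $\epsilon\to0$. Hence the Fourier transforms converge as tempered distributions.

The map $z\mapsto\zeta$ is a triangular bijection of $\mathbb R^T$ with unit Jacobian, so $g_\epsilon$ is integrable. Substituting $z_t=\zeta_t-d_t\sum_{s<t}L_{c_s}(\zeta_s)$ gives
$$-\omega'z+rF_c(z)=\sum_t\big[-\omega_t\zeta_t+r_tL_{c_t}(\zeta_t)\big].$$
The integral $\hat g_\epsilon(\omega)=\int e^{-i\omega'z}g_\epsilon(z)\,dz$ therefore factorizes over $t$.

Put $\alpha_1=\epsilon|c_t|-ic_t\omega_t$ and $\alpha_2=\epsilon|c_t|-ic_t(r_t-\omega_t)$. With $p=e^{\zeta_t/c_t}$, the $t$th factor is
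$$|c_t|\int_0^\infty\frac{p^{\alpha_1-1}\,dp}{(1+p)^{\alpha_1+\alpha_2}}=\left(\frac{|c_t|}{\alpha_1}+\frac{|c_t|}{\alpha_2}\right)\frac{\Gamma(1+\alpha_1)\Gamma(1+\alpha_2)}{\Gamma(1+\alpha_1+\alpha_2)}.$$
The ratio of Gamma functions is $G_{c_t}(\omega_t,r_t)+O(\epsilon)$, locally uniformly in $\omega$. The product of the terms in parentheses is
$$\Lambda_\epsilon(\omega)=\prod_t\left(\frac1{\epsilon-i\iota_t\omega_t}+\frac1{\epsilon-i\iota_t(r_t-\omega_t)}\right),$$
which is the same for $c$ and $\bar c$. Let $\Delta$ be the left side of (A.2) minus the right side. Since $\hat K_\epsilon=\varphi(\cdot,r)\hat g_\epsilon$, the Fourier transform of $K_\epsilon-\bar K_\epsilon$ is

$$\Lambda_\epsilon(\omega)\,\big[\Delta(\omega,r)+O(\epsilon)\big].\tag{A.3}$$

Suppose $K=\bar K$ for all $r$, and take $r\ne0$. Off a finite union of hyperplanes, $\Lambda_\epsilon$ converges locally uniformly to $\prod_t i\iota_tr_t/[\omega_t(r_t-\omega_t)]\neq0$. As (A.3) tends to zero in the sense of distributions, $\Delta(\cdot,r)=0$ there. By continuity, $\Delta\equiv0$.

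Conversely, suppose $\Delta\equiv0$. Note that $r_t$ depends only on $r$ and $\omega_{t+1},\dots,\omega_{T-1}$. Integrating successively over $\omega_0,\omega_1,\dots$ shows that the integral of $|\Lambda_\epsilon|$ over any cube is $O(|\ln\epsilon|^T)$. So (A.3) tends to zero locally in $L^1$, and $K-\bar K$ has Fourier transform zero. Both functions are continuous, so $K=\bar K$. ∎

**Proof of Theorem 2.**

*Step 1: analyticity.* The function $L_c$ is holomorphic on the strip $|\operatorname{Im}z|<\pi|c|/2$. There $|L_c'(z)|=|1+e^{-z/c}|^{-1}\le1$, because $e^{-z/c}$ has positive real part. In particular, $|\operatorname{Im}L_c(z)|\le|\operatorname{Im}z|$.

By induction on $t$, there is a $\delta>0$, not depending on $U$, such that all $x_t$ and $w_t$ extend holomorphically to complex $(x_0,y)$ with imaginary parts less than $\delta$ in absolute value. Their gradients are bounded uniformly in $U$. Their imaginary parts are therefore bounded, and their moduli are at most a constant times $1+|x_0|+|y|+|U|$. It follows that their conditional means and joint characteristic functions, and those of $Q(y)$, are real-analytic in $y$.

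*Step 2: limits.* Let $m_t(\chi,y)=E[x_t\mid X=\chi]$, which depends on $y$ only through $y_0,\dots,y_{t-1}$. Then $m_T=m$, $m_0=(\chi-\mu^*_{\theta,0,1})/\lambda^*_{\theta,0,1}$, and
$$m_{t+1}=m_t+E\big[L_{c_t}(h_ty_t+a_t+d_tx_t+v_t)\mid X=\chi\big].$$
The function $L_c$ is Lipschitz. It tends to $0$ as $z/c\to-\infty$, and $L_c(z)-z\to0$ as $z/c\to+\infty$. Dominated convergence gives

$$\begin{aligned}m_{t+1}&\to m_t&&\text{as }h_ty_t/c_t\to-\infty,\\ m_{t+1}-h_ty_t&\to a_t+b_tm_t&&\text{as }h_ty_t/c_t\to+\infty.\end{aligned}\tag{A.4}$$

Iterating the first limit recovers $m_0(\chi)$ from $m(\chi,\cdot)$, so Lemma A.1 applies. The distribution of $Q(y)$ given $X=\chi$ is thus common for almost every $\chi$ and all $y$.

*Step 3: part (a).* By (A.4), $m_{t+1}$ stays bounded in exactly one direction of $y_t$. That direction determines the sign of $h_t/c_t$ and the function $m_t$. The other direction determines $h_t$ and $a_t+b_tm_t$. By backward induction from $m_T$, all of these are common. No $m_t$ is constant in $(\chi,y)$, so $a_t$ and $b_t$ are common as well.

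The function $m_0$ gives the canonical intercept and loading of $Z_{\theta,0,1}$. For any other measure $Z$, the identified mean $E[Z\mid X,Y]$ equals $\mu^*+\lambda^*m_t$ or $\mu^*+\lambda^*(a_t+b_tm_t+h_t\ln Y_t)$. These regressors are nondegenerate by Assumption 1(c) and (K2). Hence $\mu^*$ and $\lambda^*$ are common.

*Step 4: part (b).* By Step 3, conditioning on $X$ is the same as conditioning on $x_0=\bar x_0$, and $d$, $h$, and the signs of $c$ are common. By Step 2, (A.1), and Lemma A.2, equation (A.2) holds given almost every $x_0$. So (9) equals $\bar\varphi(\omega,r\mid x_0)$, which proves necessity.

For sufficiency, keep $x_0$, $Y$, and the two measurement errors. Given $x_0$, draw $(\bar V,\bar W)$ with characteristic function (9), independently of everything else. By (10), the product in (9) equals $\phi_A/\phi_B$ for some integrable mean-zero vectors $A$ and $B$. Taking these independent of all other variables, we have
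$$(\bar V,\bar W)+B\overset d=(V,W)+A\quad\text{given }x_0.$$
Hence $(\bar V,\bar W)$ is integrable, $E[\bar V_t\mid x_0]=a_t+d_tx_0$, and $E[\bar W\mid x_0]=x_0$.

Set $\bar u_t=0$, $\bar v_t=\bar V_t-a_t-d_tx_0$, and $\bar\eta_Q=\bar W-x_0$. This structure satisfies Assumption 1. By Lemma A.2, it generates the same distribution of $Q$ given $(x_0,Y)$, and therefore the same distribution of the data. ∎

**Proof of Theorem 3.** Relabeling preserves all assumptions, so $\mathcal T^*$ is contained in the identified set. By Theorem 2(a), it remains to show that $\bar c_t=c_t$.

Suppose this fails for some $t$. Name the structures so that $|\bar c_t|<|c_t|$; either may be the true one. Write $c=c_t$ and $\bar c=\bar c_t$, and condition on $x_0$. The derivation of (A.2) in Step 4 is valid with or without further measures. Set $\omega_t=q$ and $\omega_s=0$ for $s\ne t$. Since $G_{c_s}(0,\cdot)=1$, equations (A.2) and (10) give

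$$(V_t+N_2-N_1,\;W+N_1)\overset d=(\bar V_t,\;\bar W+N_3),\tag{A.5}$$

where the $N_j$ are independent of each other and of all other variables.

*Assumption 2(a).* The first coordinate of (A.5) and (11) give $E[e^{\bar V_t/c}]=\infty$. Adding half the first coordinate to the second gives
$$E\big[e^{(W+V_t/2)/c}\big]\,E\big[e^{N/(2c)}\big]^2=E\big[e^{(\bar W+\bar V_t/2)/c}\big]\,E\big[e^{N/c}\big]=\infty,$$
so $E[e^{(W+V_t/2)/c}]=\infty$. Given $x_0$, the variables $V_t$ and $W$ are affine in $U$. Thus both structures violate Assumption 2(a), a contradiction.

*Assumption 2(b).* Let $k_t=\kappa_t/\psi_t$. Given $x_0$, and up to a common constant,
$$qV_t+rW=(q+k_tr)v_t+r\Big(u_t-k_tv_t+\sum_{s>t}u_s+\eta_Q\Big)+(r+d_tq)\sum_{s<t}u_s,$$
and the three random terms are independent. Let $\nu=\ln\phi_N$ and $f=\ln\phi_{v_t}$. Taking logarithms of characteristic functions in (A.5) gives, near the origin,

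$$\nu(q)+\nu(r-q)+f(q+k_tr)-\bar f(q+\bar k_tr)+g_1(r)+g_2(r+d_tq)=0.\tag{A.6}$$

Here $g_1$ is continuous, and $g_2$ is the difference of the log characteristic functions of $\sum_{s<t}u_s$ in the two structures. If $t=0$, the last term is absent. If $t\ge1$, then $d_t\ne-1$.

The forms $q$ and $r-q$ are therefore proportional neither to each other nor to the arguments of $g_1$ and $g_2$. At least one of them is also not proportional to $q+\bar k_tr$. Collect the terms in that direction and apply (K3). Then either $\nu(s)$ or $\nu(s)+f(\pm s)$ is a polynomial near zero. By (K4), $N$ or the independent sum $N\pm v_t$ is normal or degenerate. This contradicts (11).

*Assumption 2(c).* The canonical intercepts and loadings are common. Use them to express the measures of $I_t$ and $\theta_t$ in canonical units, taking $X$ as the skill measure if $t=0$. Their difference, minus $h_t\ln Y_t$, is
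$$D=w_t-x_t-h_t\ln Y_t+e,$$
where $e$ is a combination of measurement errors. It is independent of $V_t$, and $(e,U)$ is independent of $Y$ given $x_0$. By Lemma 1, Step 1 above, and (K2), the conditional distribution of $(D,Q)$ is common for every income path $y$.

For $s\ne t$, let $h_sy_s/c_s\to-\infty$, one period at a time and starting with the latest. Then $(D,Q)$ converges almost surely to $(V_t+e,\;W+L_c(h_ty_t+V_t))$. For any real $p$, apply Lemma A.2 with $T=1$ to $(V_t,\,W+p(V_t+e))$. Taking $p=s/r$ and letting $r\to0$ shows that
$$\Psi(q,s)=\phi_{V_t}(q+s)\,\phi_e(s)\,G_c(q,0)$$
is common. For small $q\neq0$,
$$\frac{\Psi(q,-q)\Psi(-q,0)}{\Psi(0,-q)}=G_c(q,0)^2=\left(\frac{\pi cq}{\sinh\pi cq}\right)^2 .$$
So $|\bar c|=|c|$, a contradiction. ∎

**Proof of Corollary 1.** (a) The $c_t$ are common and $G_c$ has no zeros, so (A.2) identifies the distribution of $(V,W)$ given $x_0$. By Assumption 1(d), this is also its distribution given $(x_0,Y)$. The claim follows from (A.1) and $s_t=L'_{c_t}(w_t-x_t)$.

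(b) The common function $\varphi$ has no zeros, so neither do its factors in either structure. Hence (A.6) holds on all of $\mathbb R^2$, with $\nu=0$. For $t\geq1$, the hypotheses give $d_t\ne0$ and $d_tk_t\ne1$.

If $\bar k_t\ne k_t$, then $q+k_tr$ is proportional to none of the other remaining forms. By (K3) and (K4), $v_t$ would be normal or constant. Thus $\bar k_t=k_t$ under either hypothesis on $\kappa_t$ and $\eta_{I,t}$.

At most three pairwise non-proportional forms now remain, so $f-\bar f$ and $g_2$ are affine by (K3). They vanish, because all shocks have mean zero. The distributions of $v_t$ and $\sum_{s<t}u_s$ are therefore common for $t\le T-1$. Dividing characteristic functions gives the distribution of $u_t-k_tv_t$ for $t\le T-2$. Independence and (8) complete the proof. ∎

**Proof of Corollary 2.** The variable $x_T$ is the error-free part of $Q$. Proceed backward, supposing that the canonical skill at the end of a stretch is a known function of an error-free measurement. For a stretch of type (ii), apply the proofs of Theorems 2(a) and 3 with that skill as the outcome.

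For type (i), let $\tilde x$ and $\tilde w$ be the error-free parts of measures of $\theta_t$ and $I_t$. Let $\tilde v$ be the residual from the linear regression of $\tilde w$ on $(1,\tilde x,\ln Y_t)$. By (5), for some constant $\tilde\kappa$,
$$E[x_{t+1}\mid\tilde x,\tilde w,Y_t]=c_t\ln\big(e^{x_t/c_t}+e^{w_t/c_t}\big)+\tilde\kappa\tilde v.$$
The right side is analytic in $(\tilde x,\tilde w,\ln Y_t)$ and known on an open ball, hence everywhere. Since $\beta_{2t}\ne0$, its derivative in $\ln Y_t$ determines $\tilde\kappa$, and thus the first term.

That term has a finite limit in exactly one direction of $\tilde w$, and the limit is $x_t$. In the same way it determines $w_t$. Where $x_t=w_t$, it equals $x_t+c_t\ln2$, which gives $c_t$. The remaining canonical parameters are regression coefficients. ∎

**Proof of Theorem 4.** Let $A_t(x)=b_tx+h_t$, with fixed point $p_t=h_t/(1-b_t)$. For a set $J$ of periods, let $A_J$ be the composition of the $A_t$ with $t\in J$, applying earlier periods first. Assume the true parameters satisfy the following conditions.

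- (G1) The numbers $|\ln b_t|$ are nonzero and distinct.
- (G2) $A_J(p_s)\ne p_t$ for $s<t$ and $J\subseteq\{s+1,\dots,t-1\}$.
- (G3) $A_J^{-1}(p_t)\ne A_{J'}^{-1}(p_t)$ for distinct $J,J'\subseteq\{0,\dots,t-1\}$.
- (G4) $A_J(0)\ne0$ for nonempty $J$.

For almost every $b$, (G1) holds and distinct sets $J$ give distinct slopes. For such $b$, each of the other conditions excludes one value of one $h_t$ given the others. So the conditions fail only on a null set.

Since all $b_t>0$, the function $m(\chi,y)$ is strictly monotone in $\chi$, and Lemma 1 applies. Here $y$ is a scalar. As $U$ is independent of $(\theta_0,Y_0)$, Step 1 of the proof of Theorem 2 gives analyticity jointly in $(\chi,y)$. The distribution of the outcome is therefore common for all $(\chi,y)\in\mathbb R^2$.

*Step 1: kinks.* If $c_t>0$, let $f_t^+(x)=\max\{x,A_t(x)\}$ and $f_t^-(x)=\min\{x,A_t(x)\}$. If $c_t<0$, exchange the two. The function $x+L_c(w-x)$ is within $|c|\ln2$ of $\max\{x,w\}$ for $c>0$, and of $\min\{x,w\}$ for $c<0$. Hence the common functions $\Phi^\pm(\chi)=\lim_{n\to\pm\infty}m(n\chi,n)/n$ satisfy
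$$\Phi^\pm(\chi)=f^\pm_{T-1}\circ\dots\circ f^\pm_0(\chi/\lambda^*),\qquad\lambda^*=\lambda^*_{\theta,0,1}.$$

Each $f_t^\pm$ is an increasing bijection with a single kink, at its fixed point $p_t$. By (G2), each of $\Phi^\pm$ has $T$ distinct kinks. At the kink due to period $t$, the absolute log ratio of the two slopes is $|\ln b_t|$.

The map $\bar f_t^\pm$ is not injective if $\bar b_t\le0$, and it is bijective otherwise. Since $\Phi^+$ is injective, induction on $t$ gives $\bar b_t>0$ for all $t$. Each barred period contributes at most one kink, so each contributes exactly one, and these kinks are distinct. Let $j(t)$ be the true period whose kink matches that of barred period $t$. Then $|\ln\bar b_t|=|\ln b_{j(t)}|$. By (G1), the permutation $j$ is the same for both signs.

*Step 2: slopes.* I show by induction on $t$ that $j(s)=s$ for $s<t$, and that there is an affine bijection $B_t$ satisfying, for both signs,
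$$\bar f^\pm_{t-1}\circ\dots\circ\bar f^\pm_0(\chi/\bar\lambda^*)=B_t\circ f^\pm_{t-1}\circ\dots\circ f^\pm_0(\chi/\lambda^*).$$
For $t=0$, take $B_0(x)=\lambda^*x/\bar\lambda^*$.

Given $B_t$, suppose $j=j(t)>t$. For both signs, $f^\pm_{j-1}\circ\dots\circ f_t^\pm$ maps $B_t^{-1}(\bar p_t)$ to $p_j$. Hence $A_J^{-1}(p_j)=A_{J'}^{-1}(p_j)$, where $J$ and $J'$ list the periods in which the branch $A_s$ is used under the two signs. Because $p_j\ne p_{j-1}$, exactly one of $J$ and $J'$ contains $j-1$. This contradicts (G3).

Thus $j(t)=t$, $B_t(p_t)=\bar p_t$, and $\bar b_t\in\{b_t,1/b_t\}$. Accordingly, $\bar A_tB_t$ equals $B_tA_t$ or $B_tA_t^{-1}$. Put $B_{t+1}=B_t$ in the first case and $B_{t+1}=B_tA_t^{-1}$ in the second. In both cases
$$\{B_t,\ \bar A_tB_t\}=\{B_{t+1},\ B_{t+1}A_t\},$$
so $B_{t+1}^{-1}\bar f_t^\pm B_t$ is either $f_t^+$ or $f_t^-$. These two maps have reciprocal slope ratios at $p_t$. The later maps in both factorizations of $\Phi^\pm$ are affine near this kink, so they do not alter the ratio. Hence $B_{t+1}^{-1}\bar f_t^\pm B_t=f_t^\pm$, which completes the induction.

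Since $\Phi^+$ is common, $B_T$ is the identity. So $B_0=A_J$, where $J$ is the set of periods in which the second case occurred. As $B_0(0)=0$, (G4) forces $J=\emptyset$. Therefore $\lambda^*$, all $b_t$ and $h_t$, and the signs of all $c_t$ are common. In particular, $\bar x_0=x_0+\delta$ for a constant $\delta$.

*Step 3: curvature.* Fix $t$. Choose $\xi_0$ so that the path $\xi_{s+1}=f_s^+(\xi_s)$ has $\xi_t=p_t$. By (G2), $\xi_s\ne p_s$ for $s\ne t$. Set $x_0=n\xi_0+x$ and $y=n$, and let $n\to\infty$.

Since $w_s-x_s=nd_s(\xi_s-p_s)+O(1)$, the differences $x_s-n\xi_s$ converge almost surely to limits $x_s'$, with $x'_0=x$ and $\bar x'_0=x+\delta$. For $s\ne t$,
$$x'_{s+1}=x'_s+u_s\qquad\text{or}\qquad x'_{s+1}=a_s+b_sx'_s+v_s+u_s,$$
and both structures use the same branch. For $s=t$,
$$x'_{t+1}=x'_t+L_{c_t}(a_t+d_tx'_t+v_t)+u_t.$$
Consequently
$$Q-n\xi_T\to\Pi'\big[\Pi x+W'+L_{c_t}(d_t\Pi x+V')\big],$$
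where $\Pi,\Pi'>0$ are common products of the $b_s$, and $(V',W')$ is affine in $U$.

As $d_t\Pi x$ ranges over $\mathbb R$, Lemma A.2 applies with $T=1$. The argument for Assumption 2(a) in the proof of Theorem 3 gives $\bar c_t=c_t$. Lemma A.2 then shows that the distribution of $(V',W')$ is common.

*Step 4: intercepts.* Suppose $\bar a_s=a_s-d_s\delta$ for all $s<t$. Both branches then preserve the mean difference $\delta$, so $E[\bar x'_t]-E[x'_t]=\delta$. Hence
$$0=E[\bar V']-E[V']=\bar a_t-a_t+d_t\delta .$$
By induction, this holds for every $t$. For $t=T-1$ we also have $0=E[\bar W']-E[W']=\delta$. So $\delta=0$, and all $a_t$ are common.

Finally, the conditional mean of any other measure is analytic in $(\chi,y)$, and hence common everywhere. Repeat the limit with a $\xi_0$ whose path avoids every kink. Up to a common multiple of $n$ and a vanishing remainder, the mean of each $x_t$ and $w_t$ is a common affine function of $x$ with positive slope. Varying $x$ identifies the canonical loading of the measure, and its intercept follows. ∎
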